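\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{d-1}}
\newcommand{\X}{\mathcal X}
\newcommand{\br}{\mathbf r}
\newcommand{\bt}{\boldsymbol\tau}

\title[The collision--recollision series]
{A short proof of convergence for the collision--recollision series
of a weakly coupled quantum gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $N$ quantum particles in the weak-coupling limit, and the part of
the Duhamel expansion of their Wigner hierarchy in which each collision is
paired with a recollision of the same two particles. Benedetto, Castella,
Esposito and Pulvirenti proved that this subseries converges, for short times,
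to the solution of the Boltzmann equation with the cross section of Fermi's
Golden Rule. We give a simpler proof under the same hypotheses, for all the
marginals and all dimensions $d\ge2$. Once the duration of each pair is
integrated out, the subseries is the Boltzmann series with an approximate
collision operator. A single two-particle Fourier formula shows that this
operator is uniformly bounded and converges. As in the original theorem,
nothing is claimed about the other terms of the expansion.
\end{abstract}

\maketitle

\section{Introduction.}

A gas of many weakly interacting quantum particles is expected to obey, on
macroscopic scales, a Boltzmann equation whose cross section is quadratic in the
potential. For classical hard spheres at low density the passage to a kinetic
equation is Lanford's theorem [L] (see [CIP], and [DHM] for long times). The
quantum problem is much less understood; see the review [BCEP3].

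One rigorous result is due to Benedetto, Castella, Esposito and Pulvirenti
[BCEP1]. They selected from the perturbative expansion of the dynamics the terms
which should survive in the limit, and proved that their sum converges to the
Boltzmann evolution. Their proof represents the term of order $n$ as an
oscillatory integral along the backward trajectories of $n+1$ particles. It
estimates this integral through a change of variables depending on the collision
graph, and then compares the limiting trajectories with the classical ones.

The purpose of this paper is to show that a computation with two particles
suffices. Each collision--recollision pair is a bilinear operation on
one-particle functions, and the norm in which [BCEP1] measures the initial datum
is preserved, up to a constant, by this operation. Both the bound and the limit
therefore pass from one pair to any number of pairs by composition. The result
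is Theorem 3.1. Its proof uses only elementary Fourier analysis, dominated
convergence and the contraction principle. Earlier work, and the ideas we take
from it, are discussed at the end of Section 3. We now describe the model.

\medskip

Let $\phi$ be a real, nonzero pair potential on $\R^d$, $d\ge2$, and let
$\hat\phi(h)=\int e^{-ih\cdot x}\phi(x)\,dx$. In the weak-coupling scaling the
Schr\"odinger equation is
\[
i\e\,\partial_t\Psi=-\frac{\e^2}{2}\sum_{k=1}^N\Delta_k\Psi
+\sqrt\e\sum_{k<l}\phi\Big(\frac{x_k-x_l}{\e}\Big)\Psi,
\qquad N=\e^{-d}.
\]
Write $X_j=(x_1,\dots,x_j)$ and $V_j=(v_1,\dots,v_j)$. The marginals
$f^N_j(X_j,V_j)$ of the Wigner function of a symmetric state solve the hierarchy
\begin{equation}\label{hier}
\Big(\partial_t+\sum_{k=1}^j v_k\cdot\nabla_{x_k}\Big)f^N_j
=\frac1{\sqrt\e}\sum_{k<l\le j}T_{k,l}f^N_j
+\frac{N-j}{\sqrt\e}\sum_{k\le j}C_{k,j+1}f^N_{j+1},
\end{equation}
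where, displaying only the arguments that change,
\begin{equation}\label{TC}
\begin{gathered}
T_{k,l}F=-i\sum_{\sigma=\pm1}\sigma\int\frac{dh}{(2\pi)^d}\,\hat\phi(h)\,
e^{ih\cdot(x_k-x_l)/\e}\,
F\Big(v_k-\frac{\sigma h}2,\;v_l+\frac{\sigma h}2\Big),\\
C_{k,j+1}F=\int dx_{j+1}\,dv_{j+1}\;T_{k,j+1}F .
\end{gathered}
\end{equation}
The initial data are $f^N_j(0)=f_0^{\otimes j}$, with $f_0$ a probability
density. The free flow is denoted by $S(t)F(X_j,V_j)=F(X_j-tV_j,V_j)$, whatever
the number of particles.

Iterate the Duhamel formula for \eqref{hier} around $S$, and keep only the terms
in which each $C_{r,m}$ is followed by the $T_{r,m}$ with the same indices. This
gives the subseries studied in [BCEP1]:
\begin{equation}\label{sub}
\begin{split}
\tilde f^N_j(t)=\sum_{n=0}^{N-j}&\frac{(N-j)!}{(N-j-n)!\;\e^n}\sum_{\br}
\int_{t>t_1>\tau_1>\dots>t_n>\tau_n>0}dt_1\,d\tau_1\cdots dt_n\,d\tau_n\\
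&S(t-t_1)\,C_{r_1,j+1}\,S(t_1-\tau_1)\,T_{r_1,j+1}\cdots\\
&\cdots S(\tau_{n-1}-t_n)\,C_{r_n,j+n}\,S(t_n-\tau_n)\,T_{r_n,j+n}\,
S(\tau_n)f_0^{\otimes(j+n)} .
\end{split}
\end{equation}
Here $\br=(r_1,\dots,r_n)$ with $1\le r_i\le j+i-1$, we set $\tau_0=t$, and the
term $n=0$ is $S(t)f_0^{\otimes j}$.\footnote{The coefficient in \eqref{sub} is
the one produced by \eqref{hier}. The defining display in the arXiv version of
[BCEP1] has one factor too many in the falling factorial, and $\e^{-n/2}$ in
place of the $\e^{-n}$ used in the proof there.}

\section{Preliminary considerations.}

In this section we isolate one collision--recollision pair, rewrite \eqref{sub}
in terms of it, and compute its Fourier transform. All the identities are exact.
We assume that $\hat\phi\in L^1$ and that $f_0$ and the one-particle functions
$f,g,g_i$ below are integrable, bounded and continuous.

For $s\ge0$ and $\theta>0$ define
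\begin{equation}\label{KQ}
K^\e_s(f,g)=\e^{-d}\,S(-\e s)\,C_{1,2}\,S(\e s)\,T_{1,2}(f\otimes g),
\qquad
Q^\e_\theta(f,g)=\int_0^{\theta/\e}K^\e_s(f,g)\,ds .
\end{equation}
By \eqref{TC}, $K^\e_s(f,g)$ is an integral over two momentum transfers and over
$(x_2,v_2)$. In it $g$ is evaluated at a measure-preserving image of $(x_2,v_2)$
which does not depend on $(x_1,v_1)$. So the integral converges absolutely at
every point, and both functions in \eqref{KQ} are again integrable, bounded and
continuous. In particular \eqref{sub} is defined at every point, and its
integrations can be done in any order.

\medskip

A bilinear map $A$ on one-particle functions acts on products by
\[
A[r](g_1\otimes\dots\otimes g_{m+1})
=g_1\otimes\dots\otimes g_{r-1}\otimes A(g_r,g_{m+1})\otimes g_{r+1}
\otimes\dots\otimes g_m ,\qquad 1\le r\le m.
\]
In \eqref{sub} fix $\bt=(\tau_1,\dots,\tau_n)$ and put
$\theta_i=\tau_{i-1}-\tau_i$. The variable $t_i$ then runs over
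$(\tau_i,\tau_{i-1})$ and occurs in the $i$-th pair only. Substitute
$t_i=\tau_i+\e s$. Since $S(-\e s)$ cancels $S(\e s)$ on the particles which do
not collide, we have, on products,
\[
\int_{\tau_i}^{\tau_{i-1}}dt_i\;
S(\tau_{i-1}-t_i)\,C_{r_i,j+i}\,S(t_i-\tau_i)\,T_{r_i,j+i}
=\e^{d+1}\,S(\theta_i)\,Q^\e_{\theta_i}[r_i].
\]
Using $\e^d=1/N$, and writing $\Delta_n=\{t>\tau_1>\dots>\tau_n>0\}$, we obtain
\begin{equation}\label{series}
\tilde f^N_j(t)=\sum_{n\ge0}a^N_n\sum_{\br}\int_{\Delta_n}d\bt\;
M^\e_{\br,\bt}\,\big(S(\tau_n)f_0\big)^{\otimes(j+n)},
\end{equation}
where
\begin{equation}\label{M}
M^\e_{\br,\bt}=S(\theta_1)Q^\e_{\theta_1}[r_1]\cdots
S(\theta_n)Q^\e_{\theta_n}[r_n],
\qquad
a^N_n=\prod_{i=0}^{n-1}\Big(1-\frac{j+i}{N}\Big).
\end{equation}
For $N\ge j$ we have $0\le a_n^N\le1$, with $a^N_n=0$ when $n>N-j$. For fixed
$n$, $a^N_n\to1$ as $N\to\infty$. Thus \eqref{series} has the form of the
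Boltzmann series, with $Q^\e_\theta$ in place of the collision operator.

\medskip

We now compute $K^\e_s$. Let
$\hat f(p,q)=\int e^{-i(p\cdot x+q\cdot v)}f(x,v)\,dx\,dv$. Directly from the
definitions,
\begin{gather*}
\widehat{S(t)f}(p,q)=\hat f(p,q+tp),\qquad
\widehat{C_{1,2}F}(p,q)=\widehat{T_{1,2}F}(p,q;0,0),\\
\widehat{T_{1,2}F}(p_1,q_1;p_2,q_2)
=-2\int\frac{dk}{(2\pi)^d}\,\hat\phi(k)\,\sin\frac{k\cdot(q_1-q_2)}2\;
\hat F\Big(p_1-\frac k\e,q_1;\,p_2+\frac k\e,q_2\Big).
\end{gather*}
Therefore, with $H=T_{1,2}(f\otimes g)$,
\[
\widehat{K^\e_s(f,g)}(p,q)
=-2\e^{-d}\int\frac{dh}{(2\pi)^d}\,\hat\phi(h)\,
\sin\frac{h\cdot(q-\e sp)}2\;
\hat H\Big(p-\frac h\e,\,q-sh;\;\frac h\e,\,sh\Big).
\]
Insert the formula for $\hat H$ and substitute $k=\e\xi-h$. The Jacobian cancels
$\e^{-d}$, and we find
\begin{equation}\label{key}
\widehat{K^\e_s(f,g)}(p,q)=\int\frac{dh\,d\xi}{(2\pi)^{2d}}\;
\hat\phi(h)\,\hat\phi(\e\xi-h)\;m_\e\;\hat f(p-\xi,\,q-sh)\;\hat g(\xi,\,sh),
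\end{equation}
where
\[
m_\e=4\,\sin\frac{h\cdot(q-\e sp)}2\;\sin\frac{(\e\xi-h)\cdot(q-2sh)}2 .
\]
The rest of the paper depends on three features of \eqref{key}. The function
$\hat f$ is only translated and multiplied by a bounded factor. The function
$\hat g$ is evaluated at $sh$, which yields decay in $s$. Finally, the formula
still makes sense at $\e=0$.

\section{Convergence.}

Let $\X$ be the space of functions on $\R^{2d}$ whose Fourier transform lies in
$L^1(\R^d_p;\,L^1\cap C_0(\R^d_q))$, where $C_0$ denotes the continuous functions
vanishing at infinity. It is a Banach space for the norm
\[
\|f\|=\int|\hat f(p,q)|\,dp\,dq+\int\sup_q|\hat f(p,q)|\,dp ,
\]
and the functions with $\hat f\in C_c(\R^{2d})$ are dense in it. The elements of
$\X$ are continuous, and $\sup|f|\le\|f\|$. The maps $S(t)$ are isometries of
$\X$, strongly continuous in $t$ by density. An integrable function with
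$\|f\|<\infty$ belongs to $\X$, by the Riemann--Lebesgue lemma. For
$\hat\phi\in L^1\cap L^\infty\subset L^2$ we set
\[
\gamma(s)=\min\big(\|\hat\phi\|_{L^2}^2,\;
\|\hat\phi\|_{L^\infty}^2|s|^{-d}\big),
\qquad \kappa=\int_0^\infty\gamma(s)\,ds .
\]
The constant $\kappa$ is finite because $d\ge2$.

\begin{theorem}
Let $\hat\phi\in L^1(\R^d)\cap L^\infty(\R^d)$, let $f_0$ be a probability
density with $\|f_0\|<\infty$, and put $t_0=(8\kappa\|f_0\|)^{-1}$. For every
$j\ge1$ and $t\in[0,t_0]$,
\[
\lim_{N\to\infty}\tilde f^N_j(t)=f(t)^{\otimes j}
\qquad\text{uniformly in }(X_j,V_j).
\]
Here $f$ is the unique nonnegative mild solution in $C([0,t_0];\X)$ of
\[
(\partial_t+v\cdot\nabla_x)f=Q(f,f),\qquad f(0)=f_0,
\]
where
\begin{equation}\label{Q}
Q(f,g)=\int_{\R^d}dv_1\int_{\Sp}d\omega\;B(\omega,v-v_1)
\big[f(x,v')g(x,v_1')-f(x,v)g(x,v_1)\big],
\end{equation}
$v'=v-\lambda\omega$, $v_1'=v_1+\lambda\omega$, $\lambda=\omega\cdot(v-v_1)$, and
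\[
B(\omega,w)=\frac{|\omega\cdot w|^{d-2}}{2(2\pi)^{d-1}}\,
\big|\hat\phi\big((\omega\cdot w)\,\omega\big)\big|^2 .
\]
\end{theorem}

\noindent{\bf Remarks.}
For $d=3$ the kernel is
$\frac1{8\pi^2}|\omega\cdot w|\,|\hat\phi((\omega\cdot w)\omega)|^2$, and this is
Theorem 3.1 of [BCEP1], with uniform instead of pointwise convergence. The
hypotheses are the same, including the standing assumption of that paper that
$f_0$ is a probability density. No continuity of $\hat\phi$ is required.

Mild means that $f(t)=S(t)f_0+\int_0^tS(t-\tau)Q(f(\tau),f(\tau))\,d\tau$. We
shall see that, for nonnegative $f,g\in\X$, the integral \eqref{Q} converges
absolutely for every $x$ and almost every $v$, and that it has a version in $\X$.

\medskip

\noindent\underline{Proof}:
We first show that $Q^\e_\theta$ has a limit (Proposition 3.2) and identify it
(Proposition 3.3). We then construct $f$ and pass to the limit in \eqref{series}.
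From now on \eqref{key} is the definition of $K^\e_s(f,g)$ for all $f,g\in\X$ and
all $\e,s\ge0$. By Section 2 it agrees with \eqref{KQ} when $\e>0$ and $f,g$ are
also integrable, which is the case throughout \eqref{series}. We put
\[
Q^0(f,g)=\int_0^\infty K^0_s(f,g)\,ds .
\]

\begin{proposition}[Uniform bound and limit]
The bilinear maps $Q^\e_\theta$ and $Q^0$ send $\X\times\X$ into $\X$, with norm
at most $\kappa$. If $\theta>0$ is fixed and $f^\e\to f$, $g^\e\to g$ in $\X$ as
$\e\to0$, then $Q^\e_\theta(f^\e,g^\e)\to Q^0(f,g)$ in $\X$.
\end{proposition}

\noindent\underline{Proof}:
We have
\begin{equation}\label{disp}
\int dh\,d\xi\;|\hat\phi(h)\,\hat\phi(\e\xi-h)|\;|\hat g(\xi,sh)|
\le\gamma(s)\,\|g\| .
\end{equation}
To get the first entry of the minimum defining $\gamma$, bound $|\hat g(\xi,sh)|$
by $\sup_q|\hat g(\xi,q)|$ and apply the Cauchy--Schwarz inequality in $h$. To
get the second, bound both factors $\hat\phi$ by their supremum and substitute
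$q=sh$. Now the norm $\|f\|$ is monotone in $|\hat f|$ and invariant under
translations of $\hat f$, and $|m_\e|\le4\le(2\pi)^{2d}$. Hence \eqref{key},
Minkowski's inequality and \eqref{disp} give
\begin{equation}\label{bound}
\|K^\e_s(f,g)\|\le\gamma(s)\,\|f\|\,\|g\| .
\end{equation}

Next, $(\e,s)\mapsto K^\e_s(f,g)$ is a continuous map from $[0,\infty)^2$ into
$\X$. Suppose first that $\hat f$, $\hat g$ and $\hat\phi$ are continuous with
compact support. Then \eqref{key} is jointly continuous in $(\e,s,p,q)$, and for
bounded $s$ it vanishes outside a fixed compact set of $(p,q)$. The claim follows
in this case. In general, \eqref{key} is linear in $f$, in $g$ and in each of the
two copies of $\hat\phi$. The Cauchy--Schwarz estimate above bounds it, uniformly
in $(\e,s)$, by $\|f\|\,\|g\|$ times the $L^2$ norms of these two copies. By
density in $\X$ and in $L^2$, our map is a uniform limit of continuous
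$\X$-valued maps, which proves the claim.

Integrating \eqref{bound} in $s$ gives the bound $\kappa$. Dominated convergence
in $s$, with majorant $\gamma(s)\|f\|\,\|g\|$, gives
$Q^\e_\theta(f,g)\to Q^0(f,g)$. The uniform bound allows us to replace $f,g$ by
$f^\e,g^\e$. \qed

\begin{proposition}[The cross section]
Let $f,g\in\X$ be nonnegative. For every $x$ and almost every $v$, the integral
\eqref{Q} converges absolutely and equals $Q^0(f,g)$. Moreover, at every point,
\begin{equation}\label{pos}
Q^0(f,g)\ge-\kappa\,\|g\|\,f .
\end{equation}
\end{proposition}

\noindent\underline{Proof}:
Since $\phi$ is real, $\hat\phi(h)\hat\phi(-h)=|\hat\phi(h)|^2$, and this is even
in $h$. Also
\[
m_0=2\cos\big(h\cdot(q-sh)\big)-2\cos\big(s|h|^2\big).
\]
The reflection $(s,h)\mapsto(-s,-h)$ changes the sign of both angles and leaves
the rest of the integrand in \eqref{key} unchanged. We may therefore replace
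$m_0$ by $e^{-ih\cdot(q-sh)}-e^{-is|h|^2}$, provided we integrate over all
$s\in\R$. Let $\tilde g(x,q)=(2\pi)^{-d}\int e^{i\xi\cdot x}\hat g(\xi,q)\,d\xi$.
Inverting the Fourier transform, we get
\[
Q^0(f,g)=\int_\R ds\int\frac{dh}{(2\pi)^d}\,|\hat\phi(h)|^2\,\tilde g(x,sh)
\Big[e^{ish\cdot v}f(x,v-h)-e^{ish\cdot(v-h)}f(x,v)\Big].
\]
All the integrals converge absolutely, by \eqref{disp} with $\e=0$.

Write $h=\lambda\omega$ with $\lambda\in\R$ and $\omega\in\Sp$, and put
$\rho=s\lambda$. Each $h\neq0$ is counted twice, so
$ds\,dh=\frac12|\lambda|^{d-2}\,d\rho\,d\lambda\,d\omega$. Thus
\begin{equation}\label{carl}
Q^0(f,g)=\int d\omega\,d\lambda\;b(\omega,\lambda)
\Big[f(x,v-\lambda\omega)\,G_\omega(\omega\cdot v)
-f(x,v)\,G_\omega(\omega\cdot v-\lambda)\Big],
\end{equation}
where, with $x$ fixed,
\[
b(\omega,\lambda)=\frac{|\lambda|^{d-2}|\hat\phi(\lambda\omega)|^2}{2(2\pi)^{d-1}},
\qquad
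G_\omega(a)=\frac1{2\pi}\int_\R e^{i\rho a}\,\tilde g(x,\rho\omega)\,d\rho .
\]
The function $\tilde g(x,\cdot)$ is bounded, continuous and integrable on $\R^d$.
For almost every $\omega$ the last integral therefore converges absolutely, and
$G_\omega$ is continuous. The same change of variables and \eqref{disp} give
\begin{equation}\label{freq}
\int d\omega\,d\lambda\;b(\omega,\lambda)\,\sup_a|G_\omega(a)|
\le\frac{2\kappa}{(2\pi)^{2d}}\,\|g\|\le\kappa\,\|g\| .
\end{equation}

Now $\tilde g(x,\cdot)$ is the Fourier transform of $g(x,\cdot)\ge0$. Testing
against a Gaussian gives
$\int g(x,v)e^{-\delta|v|^2}dv\le\sup_q|\tilde g(x,q)|$ for all $\delta>0$, so
$g(x,\cdot)$ is integrable. Hence $\rho\mapsto\tilde g(x,\rho\omega)$ is the
Fourier transform of its marginal in the direction $\omega$, and Fourier
inversion on the line yields
\begin{equation}\label{slice}
G_\omega(a)=\int_{\omega^\perp}g(x,a\omega+z)\,dz
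\qquad\text{for almost every }(\omega,a).
\end{equation}
In particular $G_\omega\ge0$, and \eqref{pos} follows from \eqref{carl} and
\eqref{freq}.

By Fubini's theorem, for almost every $v$ we can insert \eqref{slice} in both
terms of \eqref{carl}. For fixed $\omega$ put
$v_1=(\omega\cdot v-\lambda)\omega+z$. Then
\[
dv_1=d\lambda\,dz,\qquad \lambda=\omega\cdot(v-v_1),\qquad
v-\lambda\omega=v',\qquad(\omega\cdot v)\omega+z=v_1',
\]
and $b(\omega,\lambda)=B(\omega,v-v_1)$. So the two terms of \eqref{carl} are the
gain and loss terms of \eqref{Q}. Their integrands are nonnegative, and they are
finite by \eqref{freq}. \qed

\medskip

\noindent{\it The solution of the Boltzmann equation.}
Let $R=2\|f_0\|$ and $\mu=\kappa R$, so that $\mu t_0=1/4$. On the closed set of
$f\in C([0,t_0];\X)$ with $f\ge0$ and $\sup_t\|f(t)\|\le R$, consider the map
\[
\Phi f(t)=e^{-\mu t}S(t)f_0+\int_0^te^{-\mu(t-\tau)}S(t-\tau)
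\big[Q^0(f,f)+\mu f\big](\tau)\,d\tau .
\]
By \eqref{pos}, $\Phi f\ge0$. By Proposition 3.2,
$\|\Phi f(t)\|\le R/2+2\mu t_0R=R$, and $\Phi$ has Lipschitz constant at most
$3\mu t_0=3/4$. Its fixed point $f$ satisfies $f(0)=f_0$ and, upon
differentiation in $\X$,
\begin{equation}\label{ode}
\frac d{dt}\,S(-t)f(t)=S(-t)\,Q^0(f(t),f(t)).
\end{equation}
By Proposition 3.3, $f$ is a mild solution of the Boltzmann equation. Uniqueness
follows from the same proposition, the bound on $Q^0$ and Gronwall's lemma.

\medskip

\noindent{\it Term by term convergence.}
Fix $j$ and $t\le t_0$. Define $M^0_{\br,\bt}$ by \eqref{M}, with $Q^0$ in place
of each $Q^\e_{\theta_i}$. For $\e\ge0$, the function
$M^\e_{\br,\bt}(g_1\otimes\dots\otimes g_{j+n})$ is a tensor product of $j$
elements of $\X$, obtained from the $g_i$ by free flows and $n$ bilinear
operations. It depends continuously on $\bt\in\Delta_n$. Apply Proposition 3.2
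$n$ times. For each $\bt\in\Delta_n$, the $j$ factors converge in $\X$ as
$\e\to0$ to those for $\e=0$. Moreover, in the supremum norm,
\[
\big\|M^\e_{\br,\bt}(g_1\otimes\dots\otimes g_{j+n})\big\|_\infty
\le\kappa^n\prod_i\|g_i\| .
\]
There are $j(j+1)\cdots(j+n-1)$ choices of $\br$, and $\Delta_n$ has volume
$t^n/n!$. So, for any continuous $g:[0,t]\to\X$ with $\|g(\tau)\|\le R$ and any
$\e\ge0$,
\begin{equation}\label{tail}
\sum_{\br}\int_{\Delta_n}d\bt\;
\big\|M^\e_{\br,\bt}\,g(\tau_n)^{\otimes(j+n)}\big\|_\infty
\le\binom{j+n-1}{n}(\kappa t)^nR^{j+n}\le(2R)^j\,2^{-n}.
\end{equation}
Take $g(\tau)=S(\tau)f_0$. Dominated convergence in $\bt$ and in $n$ shows that
\eqref{series} converges, uniformly in $(X_j,V_j)$, to
\[
\sum_{n\ge0}I_n,\qquad
I_n=\sum_{\br}\int_{\Delta_n}d\bt\;
M^0_{\br,\bt}\big(S(\tau_n)f_0\big)^{\otimes(j+n)} .
\]

It remains to see that this sum is $f(t)^{\otimes j}$. Let $E_n$ be defined like
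$I_n$, with $f(\tau_n)$ in place of $S(\tau_n)f_0$, so that
$E_0=f(t)^{\otimes j}$. Apply the product rule and \eqref{ode} to the function
\[
\tau\longmapsto M^0_{\br,\bt}\big(S(\tau_n-\tau)f(\tau)\big)^{\otimes(j+n)},
\qquad 0\le\tau\le\tau_n,
\]
which is a bounded multilinear expression in $S(-\tau)f(\tau)$. Its derivative is
\[
\sum_{r=1}^{j+n}M^0_{\br,\bt}\,S(\tau_n-\tau)\,Q^0[r]\,f(\tau)^{\otimes(j+n+1)} .
\]
Integrating over $\tau\in(0,\tau_n)$ and $\bt\in\Delta_n$, and summing over
$\br$, we get $E_n-I_n=E_{n+1}$. By \eqref{tail} with $g=f$, $E_n\to0$ uniformly.
Hence $\sum_nI_n=E_0=f(t)^{\otimes j}$, and Theorem 3.1 is proved. \qed

\bigskip

We close with some comments on earlier work.

The theorem is that of [BCEP1], and so are several ingredients of the proof: the
norm, the variables $s$ and $\xi$, the use of two complementary bounds to obtain
the decay $s^{-d}$, and the reflection which extends the $s$-integral to the whole
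line. There these devices are applied to all the collisions of a graph at once.
The point of the present argument is that the same norm controls the \emph{output}
of a pair, so that they are needed only once. This removes the trajectories and
the graph-dependent changes of variables. The scheme of a geometric bound followed
by term by term convergence is Lanford's [L]. In [BCEP1] the proof is written for
$j=1$, and the factorization is referred to Lanford's argument. Here all $j$ are
treated together.

The Fourier expressions of $S$, $T$ and $C$, and of their composition at second
order in $\phi$, appear in [BCEP2], which treats quantum statistics to that order.
Chen and Guo [CG] regard the composition of $C$ and $T$ as a single operator and
find its weak limit, using the polar coordinates employed in Proposition 3.3. Chen
and Holmer [CH] develop this point of view at low Sobolev regularity. These two
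works concern the whole hierarchy. They assume uniform bounds on its solution, and
a Schwartz potential with $\hat\phi$ vanishing at the origin, and they obtain weak
limits; they do not contain Theorem 3.1. Writing the collision operator in Fourier
variables goes back to Bobylev [Bo]. Formula \eqref{carl} is a form of Carleman's
representation [Ca], and adding $\mu f$ to both sides in order to preserve
positivity is a standard device of kinetic theory.

Finally, Theorem 3.1 is a statement about $\tilde f^N_j$ and not about $f^N_j$.
Term by term convergence of the whole expansion was proved in [BCEP4] when
$\hat\phi(0)=0$, without a bound that would allow the terms to be summed. The
argument above gives no such bound either, because the discarded terms do not in
general map products to products.

\end{document}
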